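\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{D}[Th]{Definition}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}

\newcommand{\Co}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Parametric Centers of Abel Equations]{Composition Conditions for Parametric Centers of Abel Equations}
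\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every parametric center of a trigonometric Abel equation $y'=py^2+qy^3$ is a composition center. More strongly, so is every center with $\|q\|\le\delta\|p\|^2$, where $\delta>0$ depends only on the degrees. For complex polynomial coefficients we prove that, for each $q$, all but finitely many centers with $p$ of bounded degree are composition centers.
\end{abstract}


\maketitle

\section{Main Results}
\subsection{} This paper concerns the question of how far composition accounts for the centers of the Abel equation
\begin{equation}\label{abel}
y'=p(x)y^2+q(x)y^3,\qquad x\in[a,b].
\end{equation}
The equation has a {\em center} if $y(a)=y(b)$ whenever $y(a)$ is small enough. We treat the two classical settings. In the {\em trigonometric case} $p,q$ are real trigonometric polynomials and $[a,b]=[0,2\pi]$. By \cite{Ch}, this case contains the Poincar\'e center-focus problem for planar systems with homogeneous nonlinearities. In the {\em polynomial case} $p,q\in\Co[x]$ and $a\ne b$ are complex numbers. We write $P,Q$ for primitives of $p,q$.

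\begin{D}\label{def1}
The pair $p,q$ satisfies the composition condition (CC) if
\[
P=\tilde P\circ W,\qquad Q=\tilde Q\circ W,
\]
where $\tilde P,\tilde Q$ are polynomials, and $W$ is a real trigonometric polynomial in the trigonometric case and a polynomial with $W(a)=W(b)$ in the polynomial case.
\end{D}

CC implies a center \cite{AL}. The converse fails in both settings \cite{Al}, \cite{GGS}. Composition centers, however, survive a rescaling of either coefficient. One says that \eqref{abel} has a {\em parametric} (or {\em persistent}) {\em center} if
\begin{equation}\label{par}
y'=p(x)y^2+\eps q(x)y^3
\end{equation}
has a center for every $\eps$. The parametric center problem of Briskin, Fran\c{c}oise and Yomdin \cite{BFY} asks whether this property characterizes CC. It was solved for real polynomials in \cite{P}. The trigonometric case is discussed in \cite{CGM1}, \cite{CGM2}, \cite{BPY2}, \cite{ABCM} and, to our knowledge, has remained open. We solve it here by describing all centers near the integrable equations $y'=py^2$.

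\subsection{Iterated Integrals, Moments and Composition}
We first describe what is known. The Taylor coefficients of the return map of \eqref{abel} are linear combinations of iterated integrals of $p$ and $q$, see \cite{B1}. Hence the centers of bounded degree form an algebraic set, on which $\int_a^bp=\int_a^bq=0$. Brudnyi \cite{B1}, \cite{B2} proved that for real analytic coefficients {\em all} iterated integrals vanish exactly when $P$ and $Q$ factor through a closed path in $\mathbb R$. A parametric center provides much less, namely the vanishing of one combination of iterated integrals in each bidegree. The extreme combinations are the moments
\begin{equation}\label{mom}
\int_a^bP^k\,dQ,\qquad \int_a^bQ^k\,dP,\qquad k\ge0 .
\end{equation}
Building on the solution of the polynomial moment problem \cite{PM}, Pakovich \cite{P} obtained the following result.

\begin{thA}
If $p,q\in\mathbb R[x]$, $a,b\in\mathbb R$ and the moments \eqref{mom} vanish, then CC holds.
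\end{thA}

The trigonometric analogue of Theorem A is false \cite{CGM1}, \cite{BPY2}, so that case cannot be settled by the moments \eqref{mom}. Cima, Gasull and Ma\~nosas \cite{CGM2} derived CC from a stronger persistence property.

\begin{thB}
If $y'=py^2+(\eps_1p+\eps_2q)y^3$ has a center for all $\eps_1,\eps_2$, then CC holds.
\end{thB}

Moments also give information on ordinary polynomial centers. By \cite{BBY}, if $p$ is fixed and satisfies a genericity condition, then all centers with small $q$ of bounded degree satisfy CC. Briskin, Roytvarf and Yomdin \cite{BRY} fixed one coefficient and showed that CC accounts for all but finitely many centers, under restrictions on the common divisors of the degrees of $P$ and $Q$. Without such restrictions, \cite{BPY1} bounds the dimension of the exceptional set, for a fixed coefficient of $y^2$, by a linear function of the degree.

\subsection{Centers Near Integrable Equations}
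Let $\|\cdot\|$ be the supremum norm on $[a,b]$.

\begin{Th}\label{trig}
For every $d$ there is $\delta>0$ with the following property. If $p,q$ are real trigonometric polynomials of degree at most $d$ and $\|q\|\le\delta\|p\|^2$, then \eqref{abel} has a center if and only if CC holds.
\end{Th}

\begin{Th}\label{poly}
Consider the polynomial case with $p,q$ of degree at most $d$.
\begin{itemize}
\item[(a)] For every $q$ there are only finitely many $p$ such that \eqref{abel} has a center and CC fails. Their number is bounded in terms of $d$.
\item[(b)] For every $p\ne0$ there is $\delta>0$ such that all centers with $\|q\|\le\delta$ satisfy CC.
\end{itemize}
\end{Th}

\begin{Cor}\label{param}
In the trigonometric case and in the complex polynomial case the following are equivalent:
\begin{itemize}
\item[(a)] equation \eqref{par} has a center for infinitely many $\eps$;
\item[(b)] equation \eqref{abel} has a parametric center;
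\item[(c)] $p,q$ satisfy CC.
\end{itemize}
\end{Cor}

To see what Theorem \ref{trig} says in the plane, write a system with a homogeneous nonlinearity of degree $n\ge2$ as $\dot r=f(\theta)r^n$, $\dot\theta=1+g(\theta)r^{n-1}$. The substitution $y=r^{n-1}/(1+gr^{n-1})$ of \cite{Ch} leads to \eqref{abel} with
\[
p=(n-1)f-g',\qquad q=-(n-1)fg .
\]
So CC solves the center-focus problem whenever $\|g\|\le\delta_n\|f\|$, for some $\delta_n>0$.

The inequality in Theorem \ref{trig} cannot be replaced by the assumption that $\|q\|/\|p\|^2$ is large. Indeed, $\dot z=iz+Az^2+\bar z^2$ has a center for every $A\in\Co$, see \cite{Z}. It gives $p=4\cos3\theta$ and $q=-\frac12{\rm Im}\,(Ae^{i\theta}+e^{-3i\theta})^2$. For generic $A$ these functions have no common real zero, so CC fails.

All three results follow from one statement about families of centers. Consider the equation
\begin{equation}\label{fam}
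dy=y^2\,dP_\eps+y^3\,dQ_\eps
\end{equation}
along a path $\gamma$ in a domain $U$, with $P_\eps,Q_\eps$ in a ring $\mathcal A$, in one of two cases:
\begin{itemize}
\item[(P)] $U=\Co$, $\mathcal A=\Co[u]$, and $\gamma$ is the segment $[a,b]$;
\item[(T)] $U=\Co^*$, $\mathcal A=\Co[u,u^{-1}]$, and $\gamma$ is the unit circle.
\end{itemize}
We assume that $P_\eps,Q_\eps$ have bounded degree and are holomorphic in $\eps$ near $0$, that $Q_0=0$, and that $P:=P_0$ has a pole at each point of $\mathbb P^1\setminus U$. For $s$ near a fixed large number $s_0$, let $u_1(s),\dots,u_N(s)$ be the roots of $P(u)=s$. Let $u_j(s,\eps)$ be the root of $P_\eps(u)=s$ close to $u_j(s)$.

\begin{Th}\label{te1}
Suppose that \eqref{fam} has a center along $\gamma$ for all small $\eps$. Then $P=\tilde P\circ W$, where $\tilde P$ is a polynomial, $W\in\mathcal A$ takes equal values at the ends of $\gamma$, and
\begin{equation}\label{concl}
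Q_\eps\bigl(u_j(s,\eps)\bigr)\equiv Q_\eps\bigl(u_k(s,\eps)\bigr)\qquad\text{whenever}\qquad W(u_j(s))\equiv W(u_k(s)).
\end{equation}
\end{Th}

The proof treats all orders in $\eps$ at once. We encode the holonomy of \eqref{fam} by the residues $X_1,\dots,X_N$ of a Fuchsian connection. These residues are formal vector fields on a line, and a center forces a linear relation among them. Every algebraic differential relation among the $X_j$ with constant coefficients turns out to be preserved by certain Schlesinger derivations. For vector fields on a line this is so restrictive that the linear relation must come from coincidences $X_j=X_k$, and these coincidences define $W$.

Several ingredients have a history. The monodromy orbit of a loop was used to study higher Melnikov functions in \cite{G}, \cite{MNOP}. The derivations are those of Kohno's description of braid monodromy \cite{K}. Their $\ell$-adic variants imitate the Galois action on fundamental groups, cf.\ \cite{DG}, although no result of that theory is needed. The graph in subsection 2.6 is the one used for moment problems in \cite{PM}, and the use of L\"uroth's theorem follows \cite{C}.

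\section{Proof of Theorem \ref{te1}}
Subsections 2.1--2.4 construct the residues and the linear relation. Subsections 2.5 and 2.6 study this relation, and subsection 2.7 completes the proof.

\subsection{Holonomy}
Let $\cC_0$ consist of the finite critical values of $P$ and, in case (P), of the number $P(a)=P(b)$. Choose $o\in\gamma$ with $P(o)\notin\cC_0$ and put $\cC=\cC_0\cup\{P(o)\}$. In case (T) we regard $\gamma$ as a loop at $o$. We take $s_0$ outside a disk about $0$ containing $\cC\cup P(\gamma)$.

Let $\cY$ be the universal covering of $\Co\setminus\cC$ with base point $s_0$. The $u_j$ are holomorphic on $\cY$. They generate a Galois extension $K$ of $\Co(s)$, whose group $G$ permutes them transitively. A deck transformation $\beta$ defines $g_\beta\in G$ by $u_j(\beta s)=u_{g_\beta j}(s)$. Put $J=\{1,\dots,N\}$ in case (P). In case (T) put $J=\{0,1,\dots,N\}$ and $u_0=0$. Thus $U_s:=U\setminus P^{-1}(s)$ is the complement in $\Co$ of the points $u_j(s)$, $j\in J$.

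A path $\alpha$ in $U_{s_0}$ whose ends are $o$ or ends of $\gamma$ can be deformed with $s\in\cY$ to a path in $U_s$ with the same ends. We denote by $\beta_*\alpha$ the path in $U_{s_0}$ obtained at $s=\beta s_0$.

In the variable $s=P_\eps+1/y$ equation \eqref{fam} becomes $ds=dQ_\eps/(P_\eps-s)$. Its first integrals are transported along $\alpha$ by the solution of
\begin{equation}\label{transp}
dT=\frac{dQ_\eps}{s-P_\eps}\,\partial\circ T,\qquad \partial=\frac{\partial}{\partial s},
\end{equation}
which equals $1$ at the origin of $\alpha$. Let $T(\alpha)$ be its final value, expanded in powers of $\eps$. Each coefficient of the form in \eqref{transp} is holomorphic on $U_s$, and the form vanishes for $\eps=0$. Therefore $T(\alpha)\in\exp\mathfrak v$, where $\mathfrak v=\eps\,\mathcal O(\cY)[[\eps]]\,\partial$. Analytic continuation and the center condition give
\begin{equation}\label{cont}
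\beta^*T(\alpha)=T(\beta_*\alpha),\qquad T(\gamma)=1 .
\end{equation}
From now on a prime stands for $\partial$, and we identify the vector field $A\partial$ with $A$. Thus $[A,B]=AB'-A'B$.

\subsection{Derivations}
Let $\mathfrak f$ be the free complex Lie algebra on $x_j$, $j\in J$, completed by degree. The group $G$ permutes the generators. For a homomorphism $v:K^*\to(\Co,+)$ define a derivation of $\mathfrak f$ by
\begin{equation}\label{Dv}
D_vx_k=\sum_{j\ne k}v\Bigl(\frac{u_k-u_j}{o-u_j}\Bigr)[x_j,x_k].
\end{equation}
Then $gD_vg^{-1}=D_{v\circ g^{-1}}$ for $g\in G$.

Let $\fp$ be a place of $K$ over $c\in\mathbb P^1$. Elements of $K^*$ expand at $\fp$ in fractional powers of $t=s-c$ (of $t=1/s$ if $c=\infty$). Let $\ord_\fp$ be the leading exponent and put $D_\fp=D_{\ord_\fp}$. This derivation is zero unless $c\in\cC\cup\{\infty\}$. Let $\fG$ be the closed Lie algebra generated by all $D_\fp$, and let $\mathcal G$ be the group $G\cdot\exp\fG$. Since only constants have zero divisor, we have:

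\medskip

\noindent $(*)$ {\em A homomorphism $K^*\to\Co$ vanishing on $\Co^*$ agrees on each finitely generated subgroup with a linear combination of the $\ord_\fp$.}

\medskip

Given a homomorphism $v:\Co^*\to\mathbb Q$ and $f\in K^*$, let $v_\fp(f)$ be the value of $v$ on the leading coefficient of $f$ at $\fp$. This is well defined because $v$ kills roots of unity.

\begin{Lm}\label{comm}
The derivations $D_\fp$ and $D_{v_\fp}$ commute with each other and with the inertia group of $\fp$. The class of $D_{v_\fp}$ modulo $\fG$ is independent of $\fp$ and is fixed by $G$. Moreover, $[D_{v_\fp},\fG]\subset\fG$, and $\exp(\tau D_{v_\fp})$ normalizes $\mathcal G$ for every $\tau\in\Co$.
\end{Lm}
\begin{proof}
Both $\ord_\fp$ and $v_\fp$ are invariant under inertia. Put $z_j=1/(u_j-o)$, $z_\infty=0$ and $x_\infty=-\sum_{j\in J}x_j$. For $j\ne k$ in $J\cup\{\infty\}$ let $t_{jk}$ be the derivation with $x_k\mapsto[x_j,x_k]$, $x_j\mapsto[x_k,x_j]$ which kills the other $x_l$. For every homomorphism $v_1:K^*\to\Co$, formula \eqref{Dv} reads $D_{v_1}=\sum_{j<k}v_1(z_j-z_k)t_{jk}$.

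For distinct indices we have $[t_{jk},t_{lm}]=0$ and $[t_{jk},t_{jl}+t_{kl}]=0$. Hence
\[
[D_{v_1},D_{v_2}]=\sum_{j<k<l}\bigl(v_1(f)v_2(1-f)-v_1(1-f)v_2(f)\bigr)[t_{jk},t_{kl}],\qquad f=\frac{z_j-z_k}{z_j-z_l}.
\]
For $v_1=\ord_\fp$ and $v_2=v_\fp$ all coefficients vanish. Indeed, there are three possibilities: $f$ and $1-f$ both have order zero; one of them has leading term $1$; or their leading terms are opposite.

The second assertion follows from $(*)$. Consequently $[D_{v_\fp},D_{\mathfrak q}]=[D_{v_\fp}-D_{v_{\mathfrak q}},D_{\mathfrak q}]\in\fG$ for every place $\mathfrak q$. The last assertion now follows from the Campbell--Hausdorff formula.
\end{proof}

We call an automorphism $\mu$ of $\mathfrak f$ {\em admissible} if it is a finite product of automorphisms $\exp(\tau D_{v_\fp})$, with arbitrary $\tau$, $v$, $\fp$.

A lasso from $s_0$ around $c\in\cC\cup\{\infty\}$ determines a place $\fp$ over $c$ and a deck transformation $\beta$, and $g=g_\beta$ generates the inertia group of $\fp$. Every place over $c$ arises in this way.

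Suppose that $c\in\cC_0$. Two roots have the same limit at $\fp$ exactly when their indices lie in the same $g$-orbit $S$. If $|S|=e$ and $k\in S$, then $u_{g^nk}=u_S+\zeta_e^n\lambda t^{1/e}+\cdots$, where $\lambda\ne0$ and $\zeta_e=\exp(2\pi i/e)$. Put $\bar x_S=\frac1e\sum_{j\in S}x_j$. Then \eqref{Dv} gives
\begin{equation}\label{local}
D_\fp x_k=[\bar x_S,x_k],\qquad
D_{v_\fp}x_k=[C_S,x_k]+\sum_{n=1}^{e-1}v(1-\zeta_e^n)[x_{g^nk},x_k].
\end{equation}
Here $C_S$ is a linear combination of the averages over the $g$-orbits in $J$, and it does not depend on $k\in S$. In particular, $D_\fp\bar x_S=D_\fp C_S=0$.

\subsection{The Residues}
For $w\in\cY$ let $\Theta_w(\alpha)\in\exp\mathfrak f$ be the transport of the equation
\[
d\Theta=\sum_{j\in J}x_j\,d\log(u-u_j(w))\cdot\Theta
\]
along the deformation of $\alpha$ to $U_w$. The group $\pi_1(U_{s_0},o)$ is freely generated by lassos $\alpha_j$ around the punctures. The series $\log\Theta_{s_0}(\alpha_j)=2\pi ix_j+\cdots$ are free topological generators of $\mathfrak f$. So there is a unique continuous homomorphism $\ev:\mathfrak f\to\mathfrak v$ such that
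\begin{equation}\label{ev}
\ev\Theta_{s_0}(\alpha)=T(\alpha),\qquad \alpha\in\pi_1(U_{s_0},o).
\end{equation}

Let $\mathcal D$ be the $1$-form on $\cY$ obtained from \eqref{Dv} on replacing $v$ by $d\log$. By $(*)$ it takes values in $\fG$. Define $\Phi_w\in\exp\fG$ by $d\Phi=\Phi\circ\mathcal D$, $\Phi_{s_0}=1$. This is the Schlesinger system for the elements $\Phi_w(x_j)$. It says that the connection with form
\begin{equation}\label{flat}
\sum_{j\in J}\Phi_w(x_j)\,d\log\frac{u-u_j(w)}{o-u_j(w)}
\end{equation}
is flat in $(u,w)$. The form vanishes on $u=o$, and so
\begin{equation}\label{iso}
\Phi_w\Theta_w(\alpha)=\Theta_{s_0}(\alpha),\qquad \alpha\in\pi_1(U_{s_0},o).
\end{equation}
Also $\Theta_{\beta w}(\alpha)=g_\beta^{-1}\Theta_w(\beta_*\alpha)$. Together with \eqref{cont}, \eqref{ev} and \eqref{iso} this yields
\begin{equation}\label{mon}
\beta^*\circ\ev=\ev\circ M(\beta),\qquad M(\beta):=g_\beta\Phi_{\beta s_0}^{-1}.
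\end{equation}
Since $\beta^*\mathcal D=g_\beta^{-1}\mathcal Dg_\beta$, we have $M(\beta)=\Phi_wg_\beta\Phi_{\beta w}^{-1}$ for every $w$.

Let $\fp,\beta,g$ come from a lasso. Near $\fp$ the form $\mathcal D-D_\fp\,dt/t$ is holomorphic in a root of $t$. Modulo any fixed degree the group $\exp\fG$ is unipotent. Hence $\Phi_w=\nu\,t^{D_\fp}H$, where $\nu\in\exp\fG$ is constant and $H$ is holomorphic in that root of $t$, with $H(0)=1$. Letting $t\to0$ we obtain
\begin{equation}\label{locmon}
M(\beta)=\nu\,g\exp(-2\pi iD_\fp)\,\nu^{-1}.
\end{equation}

Let $\mathcal M$ be the field of Puiseux series in $\eps$ with coefficients meromorphic on $\cY$. Its field of $\partial$-constants $\Bbbk$, the field of complex Puiseux series, is algebraically closed. For an admissible $\mu$ put
\[
X_j=\ev(\mu x_j),\qquad j\in J.
\]
Let $\cK\subset\mathcal M$ be the $\partial$-field generated over $\Bbbk$ by the $X_j$, and let $\fh\subset\cK$ be the Lie algebra they generate over $\Bbbk$.

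\begin{Proposition}\label{act}
\begin{itemize}
\item[(a)] The kernel of $\ev\circ\mu$ is invariant under $\mathcal G$ and $\fG$. The actions of $G$ and of the $D_\fp$ on $\mathfrak f$ induce, through $\ev\circ\mu$, $\Bbbk$-linear automorphisms and derivations of the field $\cK$ which commute with $\partial$.
\item[(b)] Let $\fp,\beta,g$ come from a lasso. There is an embedding of $\partial$-fields $\cK\to\mathcal M$ over $\Bbbk$, sending the $X_j$ into $\mathfrak v$, under which $\beta^*=g\exp(-2\pi iD_\fp)$ on $\fh$.
\end{itemize}
\end{Proposition}
\begin{proof}
Fix $r\ge1$. Let $\mathcal R$ be the ring of differential polynomials in the $x_j$ over $\Co[[\eps^{1/r}]]$, completed by degree. Lie series define elements of $\mathcal R$ by the rule $[A,B]=AB'-A'B$. So continuous automorphisms and derivations of $\mathfrak f$ act on $\mathcal R$, commuting with $\partial$. The map $\ev$ extends to a homomorphism $\mathcal R\to\mathcal M$, and \eqref{mon} remains valid. Its kernel $I$ is therefore a closed ideal invariant under all $M(\beta)^{\pm1}$.

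Raise \eqref{locmon} to the order of $g$ and take the logarithm. This shows that $\nu D_\fp\nu^{-1}$ preserves $I$. These derivations have the $D_\fp$ as leading terms, so they generate $\fG$ topologically. Thus $\fG$ preserves $I$. By \eqref{mon}, so does $G$. By Lemma \ref{comm} the same is true of $\mu^{-1}I$, the kernel of $\ev\circ\mu$. Since $r$ is arbitrary, (a) follows.

Let $\mu_\fp$ be obtained from $\mu$ on replacing the place in each factor by $\fp$. By Lemma \ref{comm}, $\mu_\fp\in(\exp\fG)\mu$, and $\mu_\fp$ commutes with $g$ and $D_\fp$. Hence $\ev\circ\nu\circ\mu_\fp$ has kernel $\mu^{-1}I$. By \eqref{mon} and \eqref{locmon} it defines the embedding required in (b).
\end{proof}

\subsection{The Linear Relation}
In case (T) let $J_0$ be the set of $j\ge1$ such that $u_j(s)\to0$ as $s\to\infty$ along the ray from $s_0$. In case (P) fix a place $\fp$ over $P(a)$, and let $J_a,J_b$ be the inertia orbits on which $u_j$ tends to $a$ and to $b$. Put
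\[
\rho=x_0+\sum_{j\in J_0}x_j\quad\text{in case (T)},\qquad \rho=\bar x_{J_b}-\bar x_{J_a}\quad\text{in case (P)}.
\]

\begin{Proposition}\label{rel}
We have $\ev(\mu\rho)=0$ for every admissible $\mu$.
\end{Proposition}
\begin{proof}
Let first $\mu=1$. By \eqref{ev}, \eqref{iso} and Proposition \ref{act}(a), a loop $\alpha$ with $T(\alpha)=1$ satisfies $\ev\Theta_w(\alpha)=1$ for all $w$.

In case (T) take $\alpha=\gamma$ and let $w\to\infty$ along the ray. Then $\Theta_w(\gamma)\to\exp(2\pi i\rho)$ in each degree, so $\ev\rho=0$.

In case (P) take the loop formed by $\gamma$ and $\beta_*\gamma$, where $g_\beta=1$. We find that $\ev\Theta_w(\gamma)$, as a function of $w$, is single-valued on the punctured Riemann surface of $K$. Put $\psi_a=\sum_jx_j\,d\log\frac{a-u_j}{o-u_j}$ and define $\psi_b$ similarly. By flatness of \eqref{flat}, the function $F=\Phi_w\Theta_w(\gamma)$ satisfies
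\begin{equation}\label{dF}
dF=\Phi_w(\psi_b)F-F\,\Phi_w(\psi_a).
\end{equation}
So the coefficients of $F$, of $\Phi_w^{\pm1}$ and of $\Theta_w(\gamma)$ grow at the punctures at most like powers of a logarithm. Hence $\ev\Theta_w(\gamma)$ does not depend on $w$. It equals $1$, because $\Theta_w(\gamma)\to1$ along the ray. Thus $\ev F=1$, and \eqref{dF} gives $\ev(\psi_b-\psi_a)=0$. Taking the residue at $\fp$ we get $\ev\rho=0$.

Now let $\mathfrak n\subset\ker\ev$ be the smallest closed $\mathcal G$-invariant ideal of $\mathfrak f$ containing $\rho$. It remains to show that every $D_{v_{\mathfrak q}}$ preserves $\mathfrak n$. By Lemma \ref{comm} the set $\{x\in\mathfrak n: D_{v_{\mathfrak q}}x\in\mathfrak n\}$ is a closed $\mathcal G$-invariant ideal which does not depend on $\mathfrak q$. So it suffices to check that $D_{v_{\mathfrak q}}\rho\in\mathfrak n$ for one place $\mathfrak q$.

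In case (T) take the place at the end of the ray, and let $k\in J_0\cup\{0\}$. The coefficient in \eqref{Dv} is zero if $j\notin J_0\cup\{0\}$ and is symmetric in $j,k$ otherwise. Hence $D_{v_{\mathfrak q}}\rho=0$.

In case (P) take $\mathfrak q=\fp$. Put $\varphi_a=\sum_jv_\fp\bigl(\frac{a-u_j}{o-u_j}\bigr)x_j$ and define $\varphi_b$ similarly. The element $C_{J_a}$ in \eqref{local} differs from $\varphi_a$ by a multiple of $\bar x_{J_a}$, and likewise for $b$. The last terms in \eqref{local} cancel when summed over an orbit. Therefore
\[
D_{v_\fp}\rho=[\varphi_b-\varphi_a,\bar x_{J_b}]+[\varphi_a,\rho].
\]
Consider $\sum_jv_1\bigl(\frac{b-u_j}{a-u_j}\bigr)x_j$ as a function of the homomorphism $v_1$. It vanishes if $v_1=v_{\mathfrak r}$ with $\mathfrak r$ over $\infty$. If $v_1$ is the order at a place, it is zero or a $G$-translate of $\rho$. By $(*)$, its value $\varphi_b-\varphi_a$ at $v_1=v_\fp$ lies in $\mathfrak n$.
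\end{proof}

Choose a standard system of lassos from $s_0$ around the points of $\cC$, whose product is the circle $|s|=|s_0|$. We call the points $c\in\cC_0$ {\em colours}. Each colour now has a place $\fp_c$, a derivation $D_c=D_{\fp_c}$ and an element $g_c\in G$. In case (P) we use the place $\fp_{P(a)}$ in the definition of $\rho$. Let $V$ be the $\Bbbk$-span of $X_1,\dots,X_N$, and let $\pi_c$ denote averaging over the powers of $g_c$.

\begin{Lm}\label{direct}
The subspaces $V\cap\ker\pi_c=(g_c-1)V$, $c\in\cC_0$, are linearly independent.
\end{Lm}
\begin{proof}
Let $E=\Bbbk^N$ be the permutation module. Write $E=R\oplus V$ as $G$-modules, where $R$ is the space of linear relations among $X_1,\dots,X_N$. Consider the summation map
\[
\sigma:\bigoplus_c(g_c-1)E\to E.
\]
Its kernel is the sum of the corresponding kernels for $R$ and for $V$. Its image has dimension $N-1$, since the $g_c$ generate a transitive group. By the Riemann--Hurwitz formula its source has dimension $N-1$ in case (P) and $N$ in case (T). This settles case (P).

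In case (T) number the $g_c$ so that $g_1\cdots g_r$ is the monodromy along the circle. This product fixes the indicator vector $\chi$ of $J_0$. So the tuple with entries $(g_l-1)g_{l+1}\cdots g_r\chi$ lies in $\ker\sigma$. It is nonzero, since $G$ does not fix $\chi$, and hence it spans $\ker\sigma$. Its entries lie in $R$, because $\sum_{J_0}X_j=-X_0$ is fixed by $G$.
\end{proof}

\subsection{Finite Elements}
We shall often use the basic property of vector fields on a line:
\begin{equation}\label{ct}
A,B\in\cK,\quad B\ne0,\quad [A,B]=0\quad\Longrightarrow\quad A\in\Bbbk B.
\end{equation}

In this subsection a colour is fixed and omitted from the notation. Let $\cK^D$ be the $\partial$-field of constants of $D$. An element of $\cK$ is {\em finite} if it is killed by a nonzero polynomial in $D$ with coefficients in $\cK^D$. For $B\in\pi V\subset\cK^D$ consider the Lie algebra
\[
\fl_B=\{A\in\fh: DA=[B,A]\}.
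\]
It is stable under $D$ and $g$. By \eqref{local} it contains every $X_j$, $j\ge1$, with $\pi X_j=B$. Let $\fF_B$ be the space of its finite elements, and let $\cE_B$ be the $\cK^D$-span of $\fl_B$.

For $B\ne0$ and $A\in\fl_B$ we have
\begin{equation}\label{line}
A'=(DA+B'A)/B,
\end{equation}
while $\cE_0\subset\cK^D$. Hence each $\cE_B$ is stable under $D$, $\partial$ and brackets with elements of $\cK^D$. The same holds for the space of all finite elements, which is also stable under $g$.

\begin{Lm}\label{sep}
\begin{itemize}
\item[(a)] If $B_1,\dots,B_m$ are distinct, $A_l\in\cE_{B_l}$ and $\sum A_l$ is finite, then every $A_l$ is finite.
\item[(b)] If $B_1\ne B$ lie in $\pi V$, $A\in\fl_B$ and $(D-\ad B_1)^nA$ is finite for some $n$, then $A$ is finite.
\item[(c)] Every $A\in\fF_B$ is killed by a nonzero polynomial in $D$ with coefficients in $\Bbbk$.
\end{itemize}
\end{Lm}
\begin{proof}
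Since $D$ kills $\cE_0$, we need only consider $\fl_B$ and $\cE_B$ with $B\ne0$. Regard $\cK$ as a $\cK^D[\xi]$-module in which $\xi$ acts as $D$, and extend scalars to $L=\cK^D(\xi)$, with $\xi'=0$. We obtain a differential module over $L$. The finite elements are exactly those whose image in it is zero.

By \eqref{line}, a non-finite $A\in\fl_B$ spans a submodule of rank one, with $A'=(\xi+B')A/B$. For different $B$ these simple modules are not isomorphic, because a logarithmic derivative $h'/h$, $h\in L^*$, has degree at most $0$ in $\xi$. Sums of simple modules of different types are independent, which gives (a). Next, $D-\ad B_1$ sends $hA$ to
\[
\Bigl(\Bigl(1-\frac{B_1}{B}\Bigr)\xi-B_1\frac{h'}{h}-\frac{B_1B'}{B}+B_1'\Bigr)hA.
\]
The factor has degree one in $\xi$, so it is nonzero. This gives (b).

For (c) let $\Pi\in\cK^D[\xi]$ be the monic minimal polynomial of $f=A/B$. Since $f'=Df/B$, differentiating $\Pi(D)f=0$ gives $\Pi'(D)f=0$, where the prime acts on the coefficients. By minimality $\Pi'=0$.
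\end{proof}

We call $B\in\pi V$ {\em resonant} if $B\ne0$ and $g$ acts nontrivially on $\fF_B$.

\begin{Lm}\label{res}
Let $B$ be resonant.
\begin{itemize}
\item[(a)] $\fF_B$ is spanned by eigenvectors of $D$.
\item[(b)] No eigenspace of $D$ in $\fh$ contains $A_1$ and $A_2\ne0$ with $B(A_1/A_2)'=1$.
\item[(c)] For every colour $c$ there is $Z\in\cK$ such that $D_c-\ad Z$ vanishes on $\fF_B$.
\end{itemize}
\end{Lm}
\begin{proof}
Use the embedding of Proposition \ref{act}(b). Choose an arc in $\cY$, from a point to its image under $\beta$, which avoids the zeros of the leading $\eps$-coefficient of $B$. Put $\omega=\frac1{2\pi i}\int ds/B\in\Bbbk$, the integral being taken over this arc.

Let $E\in\fF_B$ be an eigenvector, $DE=\kappa E$. Since $D$ raises the degree in the $X_j$, the $\eps$-order of $\kappa^nE$ tends to infinity with $n$. So $\kappa$ has positive order. The function $f=E/B$ satisfies $Bf'=\kappa f$. Thus the eigenspace is one-dimensional, and $gE=\chi E$ for a root of unity $\chi$. It follows that $\beta^*f=\chi e^{-2\pi i\kappa}f$.

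Write $f=\eps^nf_0e^\eta$, where $f_0$ is meromorphic on $\cY$ and $\eta$ has positive order. Then
\[
\beta^*f_0=\chi f_0,\qquad \beta^*\eta=\eta-2\pi i\kappa,\qquad f_0'/f_0+\eta'=\kappa/B.
\]
The last equation shows that $\log f_0$ and $\eta$ are regular along the arc. Integrating it we obtain
\begin{equation}\label{period}
\kappa(\omega+1)=r\in\mathbb Q,\qquad e^{2\pi ir}=\chi.
\end{equation}
By resonance and Lemma \ref{sep}(c), some eigenvector has $\chi\ne1$. For it $r\ne0$, so $\kappa\ne0$ and $\omega+1$ has negative order. In particular, $\omega\ne0,-1$. By \eqref{period}, all eigenvalues of $D$ on $\fF_B$ are rational multiples of this $\kappa$.

Suppose that $A_1,A_2\in\fh$, $A_2\ne0$, satisfy
\[
DA_2=\kappa_1A_2,\qquad DA_1=\kappa_1A_1+\theta A_2,\qquad B\tau'=1\quad\text{for }\tau=A_1/A_2,
\]
with $\kappa_1\in\Bbbk$ and $\theta\in\{0,1\}$. Then $g\tau-\tau\in\Bbbk$, so $g\tau=\tau$ because $g$ has finite order. Hence $\beta^*\tau=\tau-2\pi i\theta$. Integrating $\tau'=1/B$ gives $\omega=-\theta$, which is impossible. The case $\theta=0$ is (b). The case $\theta=1$ excludes Jordan blocks in $\fF_B$, since $D\tau=B\tau'$ for any quotient $\tau$ of elements of $\fl_B$. This proves (a).

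For (c) take $f=E/B$ with $\kappa\ne0$ and put $Z=D_cf/f'$. The operators $\delta=D_c-\ad Z$ and $\delta_0=D_c-Z\partial$ satisfy, for $A,h\in\cK$,
\[
\delta_0(Ah')=(\delta A)h'+A(\delta_0h)',\qquad \delta(hA)=(\delta_0h)A+h\,\delta A.
\]
We have $\delta_0f=0$, so the first identity applied to $Bf'=\kappa f$ gives $\delta B=0$. Let $f_1B$ be any eigenvector in $\fF_B$. Its eigenvalue is a rational multiple of $\kappa$, so $f_1^m\in\Bbbk f^n$ for some integers $m>0$ and $n$. Thus $\delta_0f_1=0$ and $\delta(f_1B)=0$.
\end{proof}

\begin{Lm}\label{semi}
Let $B$ be resonant and $\nabla=D-\ad B$. If $Y\in V$ and $\nabla^nY=0$ for some $n$, then $\nabla Y=0$.
\end{Lm}
\begin{proof}
Write $Y=\pi Y+\sum_CY_C$, where $C$ runs over the distinct $\pi X_j$ and $Y_C\in\fl_C\cap\ker\pi$. Since $\nabla$ kills $\fl_B$, we may assume that the term with $C=B$ is absent. Now $\nabla^n\pi Y\in\cK^D$ and $\nabla^nY_C\in\cE_C$. By Lemma \ref{sep}(a),(b) every $Y_C$ is finite. If $Y_C\ne0$, then $C$ is zero or resonant. So $Y$ is a sum of eigenvectors of $D$ in $\fh$, by Lemma \ref{res}(a).

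The operator $\nabla$ commutes with $D$. If $\nabla Y\ne0$, then some eigenspace contains $A_1,A_2$ with $\nabla A_1=-A_2\ne0$ and $\nabla A_2=0$. This gives $B(A_1/A_2)'=1$, contrary to Lemma \ref{res}(b).
\end{proof}

\subsection{The Residues Form a Tree}
We now choose $\mu$. Let $R(\mu)$ be the space of $\mathbb Q$-linear combinations $x$ of the $x_j$ with $\ev(\mu x)=0$. Among the admissible $\mu$ with $R(\mu)\subset R(1)$, take one for which $\dim R(\mu)$ is least. Then for all $v$ and $\fp$
\begin{equation}\label{gen}
\ev(\mu D_{v_\fp}x)=0,\qquad x\in R(\mu).
\end{equation}
Indeed, put $\mu_\tau=\mu\exp(\tau D_{v_\fp})$. Each $\eps$-coefficient of $\ev(\mu_\tau x)$ is a polynomial in $\tau$. So for $\tau$ outside a countable set $R(\mu_\tau)$ equals $\bigcap_{\sigma\in\Co}R(\mu_\sigma)$, a subspace of $R(\mu)$. By minimality this subspace is all of $R(\mu)$, and differentiation at $\sigma=0$ gives \eqref{gen}.

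Let $\Omega=\{X_1,\dots,X_N\}$, regarded as a subset of $V$, so that equal residues count once. A {\em cluster} of colour $c$ is a $g_c$-orbit in $\Omega$. A {\em class} of colour $c$ is a nonempty fibre of $\pi_c|_\Omega$; it is a union of clusters. Let $\Gamma$ be the bipartite graph which joins each point of $\Omega$ to its cluster of each colour. This graph is connected because $G$ is transitive.

\begin{Proposition}\label{tree}
$\Gamma$ is a tree, and every class consists of one cluster.
\end{Proposition}
\begin{proof}
Assume the contrary. We reach a contradiction in four steps.

\medskip

(1) {\em A cycle.} Let $\bar\Gamma$ be the graph built in the same way from classes. The natural map $\Gamma\to\bar\Gamma$ is bijective on edges. By assumption, $\Gamma$ contains a nontrivial path without backtracking whose ends have the same image. The image of a shortest such path is a simple cycle.

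We thus obtain points $Y_0,Y_1,\dots,Y_m=Y_0$ of $\Omega$, with $m\ge2$ and $Y_1,\dots,Y_m$ distinct, and colours $c_1,\dots,c_m$, with the following properties:
\begin{itemize}
\item $\pi_{c_t}Y_{t-1}=\pi_{c_t}Y_t=:B_t$, and the pairs $(c_t,B_t)$ are distinct;
\item for $t<m$ the points $Y_{t-1},Y_t$ lie in one cluster $S_t$ of colour $c_t$.
\end{itemize}
Cyclically consecutive colours are different. Below, $\fl_{B_t}$, $\fF_{B_t}$ and $\cE_{B_t}$ refer to the colour $c_t$. Put $A_t=Y_t-Y_{t-1}$. It is a nonzero element of $\fl_{B_t}\cap\ker\pi_{c_t}$. Since $\sum A_t=0$, Lemma \ref{direct} gives
\begin{equation}\label{colour}
\sum_{t:\,c_t=c}A_t=0\qquad\text{for every colour }c.
\end{equation}

\medskip

(2) {\em Every $B_t$ is resonant.} By \eqref{colour} and Lemma \ref{sep}(a), $A_t\in\fF_{B_t}$. If $B_t\ne0$, then $B_t$ is resonant and $A_t$ is a sum of eigenvectors of $D_{c_t}$. Its component of eigenvalue $0$ is a multiple of $B_t$ killed by $\pi_{c_t}$, so this component vanishes. If $B_t=0$, then $D_{c_t}A_t=0$, whereas the other terms of \eqref{colour} are sums of eigenvectors with nonzero eigenvalues. This is impossible since $A_t\ne0$.

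\medskip

(3) {\em Let $t<m$, and let $\delta$ be a $\Bbbk$-linear derivation of the Lie algebra $\cK$ vanishing on $\fF_{B_t}$. Then}
\begin{equation}\label{rigid}
\delta(S_t)\subset\fF_{B_t}\cap\Span S_t.
\end{equation}

Put $c=c_t$, $e=|S_t|$ and $X^{(l)}=g_c^lY_{t-1}$ for $l\in\mathbb Z/e$. Then $Y_t=X^{(n)}$ with $n\ne0$. Let $h$ be a multiple of $n$ of prime order $\ell$ in $\mathbb Z/e$. Let $v:\Co^*\to\mathbb Q$ be a homomorphism extending an $\ell$-adic valuation of $\overline{\mathbb Q}$ with $v(\ell)=1$. Define
\[
\psi(0)=\frac1{\ell-1},\qquad \psi(k)=v(1-\zeta_e^k)\ \ (k\ne0),\qquad \Lambda_l=\sum_{k\in\mathbb Z/e}\psi(k)X^{(l+k)}.
\]
For $k\ne0$, the number $\psi(k)$ equals $\ell^{1-r}/(\ell-1)$ if $k$ has order $\ell^r$, and is zero if the order of $k$ is not a power of $\ell$. So $\psi$ is a combination, with positive coefficients, of the indicator functions of the nontrivial $\ell$-subgroups of $\mathbb Z/e$. In particular, $\Lambda_{l+h}=\Lambda_l$. Moreover, convolution with $\psi$ is positive definite, hence invertible, on $h$-periodic functions. The $\Lambda_l$ therefore span the same space as the sums of the $X^{(l)}$ over the cosets of $\langle h\rangle$. Thus
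\begin{equation}\label{span}
\Span S_t=\Span\{\Lambda_l,\ X^{(l+h)}-X^{(l)}:\ l\in\mathbb Z/e\}.
\end{equation}

Lift each term of \eqref{colour} to a difference of two generators of $\mathfrak f$, choosing the two indices for $A_t$ in one $g_c$-orbit $S\subset J$. The sum of the lifts lies in $R(\mu)$. Apply \eqref{gen} to it with $\fp=\fp_c$. By \eqref{local}, the resulting terms lie in the spaces $\cE_B$ of their respective classes. By Lemma \ref{sep}(a) each of them is finite.

Let us compute the term coming from $A_t$. For $k\not\equiv0\pmod e$, the product of the numbers $1-\zeta_{|S|}^j$ over $j\in\mathbb Z/|S|$ with $j\equiv k\pmod e$ equals $1-\zeta_e^k$. So the term is
\[
[\ev(\mu C_S),A_t]+[\Lambda_n,X^{(n)}]-[\Lambda_0,X^{(0)}].
\]
Its first summand is finite because $A_t$ is. Thus both $X^{(n)}-X^{(0)}$ and $[\Lambda_n,X^{(n)}]-[\Lambda_0,X^{(0)}]$ lie in $\fF_{B_t}$. Applying powers of $g_c$ and adding, we get for all $l$
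\[
X^{(l+h)}-X^{(l)}\in\fF_{B_t},\qquad [\Lambda_l,X^{(l+h)}-X^{(l)}]\in\fF_{B_t}.
\]
The derivation $\delta$ kills both elements. By \eqref{ct}, $\delta\Lambda_l$ is a $\Bbbk$-multiple of $X^{(l+h)}-X^{(l)}$. Together with \eqref{span} this proves \eqref{rigid}.

\medskip

(4) {\em The derivation $\nabla=D_{c_1}-\ad B_1$ vanishes on $S_1,\dots,S_{m-1}$.}

It vanishes on $S_1\subset\fl_{B_1}$. Suppose that it vanishes on $S_t$, where $t\le m-2$, and put $c=c_{t+1}$. We first show that $\nabla B_{t+1}=0$.

By Lemma \ref{res}(c) there is $Z\in\cK$ such that $\delta=D_c-\ad Z$ vanishes on $\fF_{B_t}$. For $X\in S_t$ put $\Psi_X=\pi_cX-Z$. Then
\begin{equation}\label{psi}
\delta X=[\Psi_X,X].
\end{equation}
Note that $X\ne0$, as $X$ is moved by $g_{c_t}$. By \eqref{rigid}, both $\nabla$ and $\delta$ kill $\delta X$. Applying $\nabla$ to \eqref{psi} and using \eqref{ct} we get $\nabla\Psi_X\in\Bbbk X$, so $\nabla^2\Psi_X=0$. Applying $\nabla^2\delta$ to \eqref{psi} we then get $[\nabla^2\delta\Psi_X,X]=0$, so $\nabla^3\delta\Psi_X=0$.

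The difference $\Psi=\Psi_{Y_t}-\Psi_{Y_{t-1}}=\pi_cA_t$ lies in $V$, and it is nonzero by Lemma \ref{direct}. Lemma \ref{semi} gives $\nabla\Psi=0$. Since $D_c\Psi=0$, we obtain
\[
0=\nabla^3\delta\Psi=-[\nabla^3Z,\Psi].
\]
Hence $\nabla^3Z\in\Bbbk\Psi$ and $\nabla^4Z=0$. So $\nabla^4$ kills $B_{t+1}=\Psi_{Y_t}+Z$, and $\nabla B_{t+1}=0$ by Lemma \ref{semi}.

Now use Lemma \ref{res}(c) to write $\nabla=\delta_1+\ad Z_1$, where $\delta_1$ vanishes on $\fF_{B_{t+1}}$. This space contains $B_{t+1}$, so $Z_1=\lambda B_{t+1}$ with $\lambda\in\Bbbk$. The point $Y_t$ belongs to both $S_t$ and $S_{t+1}$, and therefore
\[
0=\nabla Y_t=\delta_1Y_t+\lambda D_cY_t.
\]
Suppose that $\lambda\ne0$. By \eqref{rigid}, $D_cY_t$ is then finite for the colour $c$, so $Y_t\in\fF_{B_{t+1}}$ and $\delta_1Y_t=0$. Hence $[B_{t+1},Y_t]=0$, and $Y_t$ is fixed by $g_c$. This is false, so $\lambda=0$ and $\nabla=\delta_1$. By \eqref{rigid}, $\nabla^2$ vanishes on $S_{t+1}$. By Lemma \ref{semi} so does $\nabla$, which completes the induction.

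\medskip

By \eqref{colour} there is $t>1$ with $c_t=c_1$, and $t<m$ because $c_m\ne c_1$. Step (4) gives $0=\nabla Y_t=[B_t-B_1,Y_t]$. Since $B_t\ne B_1$, the point $Y_t$ is a multiple of $B_t-B_1$, so it is fixed by $g_{c_1}$. This contradicts $|S_t|\ge2$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{te1}]
The equivalence relation $X_j=X_k$ on $\{1,\dots,N\}$ is $G$-invariant. By Galois theory and L\"uroth's theorem, $P=\tilde P\circ W$ with rational $\tilde P,W$ such that $W(u_j)=W(u_k)$ if and only if $X_j=X_k$. The monodromy of $\tilde P$ is the action of $G$ on $\Omega$.

Since $\Gamma$ is a tree, the total ramification of $\tilde P$ over $\Co$ is $|\Omega|-1$. By the Riemann--Hurwitz formula $\tilde P$ has only one pole. We may thus assume that $\tilde P$ is a polynomial, and then $W\in\mathcal A$. In case (P), Proposition \ref{rel} says that $J_a$ and $J_b$ define clusters of the same class. These clusters coincide by Proposition \ref{tree}, so $W(a)=W(b)$.

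It remains to prove \eqref{concl}. Since $R(\mu)\subset R(1)$, the element $\ev x_j$, $j\ge1$, depends only on $W(u_j)$. Hence $\sum_{j\in J}(\ev x_j)\,d\log(u-u_j(s_0))$ is the pullback by $W$ of a logarithmic form on $\Co\setminus\tilde P^{-1}(s_0)$. In case (T) the residues of the two forms at $u=0$ agree because $\ev\rho=0$. By \eqref{ev} we conclude:

\medskip

\noindent $(**)$ {\em The holonomy along a loop $\alpha$ is trivial if $W\circ\alpha$ is contractible in $\Co\setminus\tilde P^{-1}(s_0)$.}

\medskip

Put $\Delta=\tilde P^{-1}(\cC)$. For $u\in U\setminus W^{-1}(\Delta)$ let $\varphi_\eps(u)$ be the solution of $P_\eps(\varphi)=P(u)$ close to $u$. Then $\hat Q:=Q_\eps\circ\varphi_\eps=\sum_{n\ge1}\eps^n\hat Q_n$, where the $\hat Q_n$ are rational functions regular on $U\setminus W^{-1}(\Delta)$. Since $u_j(s,\eps)=\varphi_\eps(u_j(s))$, we have to show that $\hat Q_n\in\Co(W)$ for all $n$.

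Let $\hat T$ be the transport \eqref{transp} for the form $d\hat Q/(s-P)$, with $s$ near $s_0$. For a loop $\alpha$ it is the holonomy of the original equation along the nearby loop $\varphi_\eps\circ\alpha$. So $(**)$ holds for $\hat T$ as well.

Assume that $\hat Q_l=q_l\circ W$ for $l<n$. Let $\tilde T$ be the transport for $\sum_{l<n}\eps^l\,dq_l/(s-\tilde P)$. Then $\hat T(\alpha)\equiv\tilde T(W\circ\alpha)$ modulo $\eps^n$. Some power of a small loop around a point of $\Delta$ lifts to a loop with trivial $\hat T$. Unipotent groups have no torsion, so $\tilde T\equiv1$ modulo $\eps^n$ on all lassos around points of $\Delta$.

Let $W(u_j)=W(u_k)$, and let $\lambda_j,\lambda_k$ be small loops around $u_j(s_0),u_k(s_0)$ with the same image $\lambda$ under $W$. The lassos around $\Delta$ generate the monodromy group of $W$, which is transitive. So the base points of $\lambda_j$ and $\lambda_k$ are joined by a path $\alpha$ whose image is a product of such lassos avoiding $\tilde P^{-1}(s_0)$. Then $\hat T(\alpha)\equiv1$ modulo $\eps^n$, and $(**)$ gives
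\[
\hat T(\lambda_k)=\hat T(\alpha)\hat T(\lambda_j)\hat T(\alpha)^{-1}\equiv\hat T(\lambda_j)\pmod{\eps^{n+1}}.
\]
On the other hand, the residue theorem gives
\[
\hat T(\lambda_j)\equiv\tilde T(\lambda)-2\pi i\,\eps^n\bigl(\hat Q_n(u_j(s))\bigr)'\,\partial\pmod{\eps^{n+1}},
\]
and the same with $k$ in place of $j$. So $\hat Q_n(u_j)-\hat Q_n(u_k)$ is constant. Therefore $\hat Q_n$ differs by a constant from its average over the fibres of $W$, and $\hat Q_n\in\Co(W)$.
\end{proof}

\section{Proofs of Theorems \ref{trig} and \ref{poly}}
The substitution $y\mapsto\lambda y$ replaces $(p,q)$ by $(\lambda p,\lambda^2q)$, and it preserves both the center condition and CC. If $p,q$ have bounded degree, then $W,\tilde P,\tilde Q$ in Definition \ref{def1} may be taken of bounded degree. Hence the set $\mathcal N$ of centers of degree at most $d$ which violate CC is semialgebraic in the trigonometric case and constructible in the polynomial case. If $p=0$ or $q=0$, a center satisfies CC with $W=Q$ or $W=P$.

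\subsection{} We begin with Theorem \ref{trig}. If it fails, then after rescaling we find a point $(p_0,0)$ with $\|p_0\|=1$ in the closure of $\mathcal N$. The curve selection lemma gives a real analytic arc $(p_\eps,q_\eps)$ through this point which lies in $\mathcal N$ for small $\eps>0$. The center conditions are polynomial equations, so they hold for all small complex $\eps$.

The primitives $P_\eps,Q_\eps$ of mean zero are Laurent polynomials in $u=e^{ix}$. Since $P_0$ is real and nonconstant on the circle, it has poles at $0$ and $\infty$. So Theorem \ref{te1} applies in case (T). The function $W$ which it provides also has poles at $0$ and $\infty$. Hence \eqref{concl} holds for some $j,k$ with $|u_j(s,\eps)|<1<|u_k(s,\eps)|$.

Fix a small $\eps>0$. By L\"uroth's theorem $\Co(P_\eps,Q_\eps)=\Co(F)$ for a rational function $F$, and $F(u_j(s,\eps))=F(u_k(s,\eps))$. The set $\{0,\infty\}$ of poles of $P_\eps$ is a union of fibres of $F$. If it consisted of two fibres, $F$ would be a M\"obius function of some $u^n$, and then $|u_j|=|u_k|$. So it is a single fibre, which we may take to be $F^{-1}(\infty)$. Then $F$ is a Laurent polynomial, and $P_\eps,Q_\eps$ are polynomials in $F$.

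The function $\overline{F(1/\bar u)}$ generates the same field as $F$ and has the same poles, so it is an affine function of $F$. We may therefore replace $F$ by its real or imaginary part on the circle, whichever is nonconstant. Thus $(p_\eps,q_\eps)$ satisfies CC, a contradiction.

\subsection{} We turn to Theorem \ref{poly}, normalizing primitives to vanish at $a$. Suppose that the set $\{p:(p,q)\in\mathcal N\}$ is infinite for some $q$. Then $q\ne0$, and the set contains all but finitely many points of an affine algebraic curve. Parametrize a branch of this curve at infinity as $p=\eps^{-n}p_\eps$, where $n\ge1$, $p_\eps$ is holomorphic in $\eps$, and $p_0\ne0$. Put $q_\eps=\eps^{2n}q$. Then $(p_\eps,q_\eps)\in\mathcal N$ for all small $\eps\ne0$.

If instead (b) fails for some $p\ne0$, curve selection gives a holomorphic arc with $p_\eps=p$ and $q_0=0$ which lies in $\mathcal N$ for small $\eps\ne0$.

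In both situations Theorem \ref{te1} applies in case (P). Since $W(a)=W(b)$, identity \eqref{concl} holds for some $j,k$ such that $u_j(s)\to a$ and $u_k(s)\to b$ as $s\to P_0(a)$ along a suitable path.

For $\eps\ne0$ the fields $\Co(P_\eps,Q_\eps)$ contain one fixed nonconstant polynomial, so there are only finitely many of them. One of them, say $\Co(F)$, occurs for a sequence $\eps\to0$. Its generator $F$ can be chosen to be a polynomial, and then $P_\eps,Q_\eps$ are polynomials in $F$ along this sequence. The equality $F(u_j(s,\eps))=F(u_k(s,\eps))$ holds along the sequence, hence also for $\eps=0$. Continuing $s$ to $P_0(a)$ we obtain $F(a)=F(b)$. So CC holds along the sequence, a contradiction.

Finally, the finite fibres of a projection of a constructible set have bounded cardinality, and an affine change of $x$ makes $[a,b]=[0,1]$. This gives the bound in (a).

\subsection{} It remains to prove Corollary \ref{param}. The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are clear. The center conditions for \eqref{par} are polynomials in $\eps$, so (a) implies (b). Assume (b). If $p=0$, then CC holds, as noted above. If $p\ne0$, then Theorem \ref{trig} or Theorem \ref{poly}(b), applied to $(p,\eps q)$ with a small real $\eps\ne0$, gives CC. \qed

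\end{document}
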